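\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\lo}{\theta_{*}}
\newcommand{\hi}{\theta^{*}}

\title{Pricing Expertise Type by Type:\\ A Short Proof of Hoxha's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why does a seller of expertise leave rent to clients with moderate stakes, even
when she leaves none to those with the most at stake? Hoxha (2026) establishes
this pattern in a model with correlated projects, using a Lagrangian whose
multipliers are built region by region. We give a shorter proof of his full
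characterization, including uniqueness of the cutoffs and of the menu. Each type
is paired with the virtual value cutoff of the market truncated at that type. One
change in the order of integration then writes the revenue lost by any menu as an
average of individual costs, and the optimal menu minimizes every one of them. The
same pairing locates the cutoffs and gives a formula for optimal revenue. A single
derivative formula rules out all downward deviations.
\end{abstract}

\section{Introduction}

Consider a geologist who sells surveys to the owners of drilling sites along a
valley. Neighboring sites have similar rock, so the owner of a valuable site may
settle for the cheaper survey of a lesser site nearby. The geologist has two ways
to stop him. She can cut his fee, or she can make the cheaper surveys less
reliable. Both cost her revenue, and her problem is to combine them as cheaply as
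possible.

\citet[Theorem~2]{hoxha} solves this problem for a continuum of clients. The
optimal menu has up to three regions: unreliable advice and no rent at the bottom,
perfect advice and positive rent in the middle, and perfect advice and no rent at
the top. Participation constraints can thus bind on two separate intervals, and
the usual method of computing all rents from the lowest type does not suffice.

Our proof computes each type's rent from a starting point of his own. For type
$b$, this is the type $a(b)$ at which the virtual value would turn nonnegative if
the types above $b$ were absent. We charge to $b$ his own rent and a share of the
revenue lost to unreliable advice between $a(b)$ and $b$. The choice of $a(b)$
ensures that no loss is charged more than once in total. The incentive constraints
between $a(b)$ and $b$ put a floor under the charge to $b$, and Hoxha's menu meets
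all these floors at once.

\paragraph{Technical Contributions.}
The original proof first reduces to menus that never approve a bad project. It
constructs one multiplier for the local incentive constraints and a second,
measure-valued one for participation. It verifies their validity and complementary
slackness, and it undoes the initial reduction to obtain uniqueness. We replace
these steps by one revenue identity (Proposition~\ref{prop:revenue}), which holds
for every feasible menu and makes no reference to the solution. Two other steps
also shrink. The cutoffs come from the zero of one decreasing function, the
average of a decreasing function over $[a(b),b]$. The three separate estimates for
downward deviations become a single inequality.

\paragraph{Related Literature.}
The model and the theorem are due to \citet{hoxha}, whose proof is the only
earlier one we know. We keep, and reprove, several of its ingredients: the value of
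advice about another project; the local incentive constraint, which adapts
\citet{milgrom}; and the identity \eqref{eq:mix} for truncated virtual values. Our
derivative formula \eqref{eq:slope} extends his calculation for perfect advice to
all advice. The broader problem of screening with experiments is studied by
\citet{bergemann}.

Multipliers are the standard tool when participation binds at endogenous types
\citep{jullien,tan}, and Hoxha's construction follows \citet{amador}. Our method
is closer to \citet{myerson}, from whom we take the change in the order of
integration. \citet{noldeke} also avoid control theory by a pointwise
decomposition, in their case to treat bunching. Our bound is a form of weak
duality, and certifying optimality by linking types is an established idea. It
appears as flows in \citet{cai}, as transport plans in \citet{daskalakis}, and as
measures on pairs of types in \citet{araujo}. What we add is the particular
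pairing $b\mapsto a(b)$ and the proof built on it.

\paragraph{Roadmap.}
Section~\ref{sec:model} sets out the model. Section~\ref{sec:menu} states the
revenue identity and the theorem, and Section~\ref{sec:conclusion} compares the two
proofs. The appendix proves every statement from the primitives.

\section{Model}
\label{sec:model}

This section restates the continuum model of \citet{hoxha}.
Appendix~\ref{app:model} proves its one lemma.

\subsection{Primitives}

A client (he) privately knows which project $\theta\in[0,1]$ he must undertake or
reject. This \textit{type} has distribution $F$ with a continuous, strictly
positive density $f$. The project's state $\omega_\theta$ is good ($G$) or bad
($B$). Undertaking a good project or rejecting a bad one pays $u(\theta)$, and a
mistake pays zero. The function $u$ is positive, strictly increasing, and
continuously differentiable.

The states are independent of the client's type, and each is good with probability
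$\mu\in(1/2,1)$. They form a Markov process in $\theta$ whose transition
probabilities depend only on distance. The probability that two states differ
tends to zero with the distance between the projects.

An expert (she) offers, for each report $r\in[0,1]$, a fee $t(r)$ and a
recommendation $s\in\{G,B\}$ whose distribution depends only on $\omega_r$. The
recommendation is correct with probability $\pi_G(r)$ when $\omega_r=G$ and with
probability $\pi_B(r)$ when $\omega_r=B$. We describe the \textit{information
product} $\pi(r)$ by
\[
 \beta:=(1-\mu)(1-\pi_B),\qquad d:=\mu(1-\pi_G)+\beta,\qquad v:=1-\mu-d.
\]
Here $d$ is the probability of an error, which we call the \textit{distortion},
and $\beta\in[0,d]$ is the probability of approving a bad project. An uninformed
client is right with probability $\mu$, so $v$ is the accuracy that type $r$ gains
by obeying. A menu $(\pi,t)$ is \textit{simple} if obedience is optimal after every
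truthful report, which amounts to $v\geq0$.\footnote{Richer signals do not help the
expert. Merging the signals after which the truthful type acts alike preserves his
value and weakly lowers everyone else's \citep{bergemann,hoxha}.}

\subsection{Value of Information Products}

Let $V(\theta,\pi(r))$ be the expected payoff of type $\theta$ who uses $\pi(r)$
optimally, less his uninformed payoff $\mu u(\theta)$. Write $x_+:=\max\{x,0\}$.

\begin{lemma}[Value of Advice]
\label{lem:value}
There is $\lambda\geq0$ such that states at distance $\Delta$ have correlation
$e^{-\lambda\Delta}$. In every simple menu, $V(\theta,\pi(r))=W(\theta,r)_+$, where
\begin{align*}
 W(\theta,r)&:=u(\theta)\bigl[v(r)-(1-e^{-\lambda|\theta-r|})\,\sigma(r)\bigr],\\
 \sigma&:=2\mu(1-\mu)-2(1-\mu)d-2(2\mu-1)\beta\in[0,1].
\end{align*}
\end{lemma}

The function $W$ is the value of obeying. The positive part appears because the
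client can ignore the advice.

\subsection{Expert's Problem}

The rent of a truthful type is $U(\theta):=u(\theta)v(\theta)-t(\theta)$. A simple
menu with measurable fees is \textit{feasible} if
\begin{align}
 U(\theta)&\geq V(\theta,\pi(r))-t(r) &&\text{for all }\theta,r,\tag{IC}\label{eq:IC}\\
 U(\theta)&\geq0 &&\text{for all }\theta.\tag{IR}\label{eq:IR}
\end{align}
It is \textit{optimal} if it maximizes $\int_0^1t\,dF$ among feasible menus. Since
$f>0$, ``almost everywhere'' (a.e.) means the same for $dF$ as for Lebesgue measure.

\section{Optimal Menu}
\label{sec:menu}

Section~\ref{sec:decomposition} decomposes revenue, and Section~\ref{sec:theorem}
states the theorem. Appendix~\ref{app:menu} contains the proofs. Define
\[
 g:=(1-\mu)(u'-2\mu\lambda u)\qquad\text{and}\qquad k:=u'-2(1-\mu)\lambda u.
\]
Incentive compatibility will force rent to grow at rate at least $g-kd$. Thus $g$
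is the required rate under perfect advice, and each unit of distortion lowers it by
$k$. Hoxha's \textit{informational virtual value} for the market truncated at $b$ is
\[
 \varphi_b(\theta):=u(\theta)-k(\theta)\frac{F(b)-F(\theta)}{f(\theta)}
 \quad\text{for }0\leq\theta\leq b\leq1,\qquad \varphi:=\varphi_1.
\]
From here on we maintain the hypotheses of his theorem.

\begin{assumption}[Payoffs]
\label{asm:payoff}
We have $\lambda>0$, $u$ is concave, $u'(1)\geq\lambda u(1)$, and
$u'(0)>2\mu\lambda u(0)$.\footnote{The proof uses concavity only to conclude that
$k$ is nonincreasing. It therefore also covers the relaxation mentioned in the
footnote to Assumption~1 of \citet{hoxha}.}
\end{assumption}

\begin{assumption}[Regularity]
\label{asm:regular}
The function $\varphi$ is strictly increasing.
\end{assumption}

\subsection{Revenue Decomposition}
\label{sec:decomposition}

The \textit{reference type} of $b$ is
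\[
 a(b):=\min\{\theta\in[0,b]:\varphi_b(\theta)\geq0\},
\]
which exists because $\varphi_b$ is continuous and $\varphi_b(b)=u(b)>0$.

\begin{lemma}[Reference Types]
\label{lem:reference}
The function $\varphi_b$ is negative on $[0,a(b))$ and positive on $(a(b),b]$, and
$a(b)$ is the only $x\in[0,b]$ with $\varphi_b(x)\geq0$ and $x\varphi_b(x)=0$. The
function $a$ is continuous and nondecreasing, and $a(b)<b$ for $b>0$.
\end{lemma}

Given a feasible menu, define the \textit{charge} to type $b$ and its benchmark by
\[
 C(b):=U(b)+\int_{a(b)}^b k(x)\,d(x)\,\mathrm{d}x,
 \qquad
 S(b):=\int_{a(b)}^b g(x)\,\mathrm{d}x.
\]
Neither $a$ nor $S$ depends on the menu.

\begin{proposition}[Revenue Decomposition]
\label{prop:revenue}
In every feasible menu, $U$ is Lipschitz, and the slack $\varepsilon:=U'-g+kd$
satisfies
\begin{equation}
 \varepsilon\geq2(2\mu-1)\lambda u\beta\geq0\quad\text{a.e.}\label{eq:slack}
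\end{equation}
Moreover,
\begin{align}
 C(b)&=S(b)+U(a(b))+\int_{a(b)}^b\varepsilon(x)\,\mathrm{d}x
   \quad\text{for all }b,\label{eq:charge}\\
 \int_0^1t\,dF&=\int_0^1\bigl[(1-\mu)u-C-\varphi_+d\bigr]\,dF.\label{eq:revenue}
\end{align}
Consequently $C\geq S_+$, and revenue is at most
\[
 R^*:=\int_0^1\bigl[(1-\mu)u-S_+\bigr]\,dF,
\]
with equality if and only if $C=S_+$ everywhere and $\varphi_+d=0$ a.e.
\end{proposition}

Under perfect advice, rent would have to grow by at least $S(b)$ between $a(b)$
and $b$. The expert must pay this amount to $b$ or remove it by distorting the
types in between. The charge counts both expenses.

\subsection{Characterization}
\label{sec:theorem}

\begin{theorem}[Optimal Menu; \citealp{hoxha}]
\label{thm:main}
Under Assumptions~\ref{asm:payoff} and~\ref{asm:regular}, exactly one pair
$0\leq\lo<\hi\leq1$ satisfies
\begin{align}
 \varphi_{\hi}(\lo)&\geq0,&&\text{with equality if }\lo>0,\label{eq:cut-a}\\
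 u(\hi)-u(\lo)&\geq\int_{\lo}^{\hi}2\mu\lambda u(x)\,\mathrm{d}x,
   &&\text{with equality if }\hi<1.\label{eq:cut-b}
\end{align}
The following simple menu, in which $\pi_B^*\equiv1$, is optimal.
\begin{enumerate}[(i)]
\item For $\theta<\lo$,
\[
 \pi_G^*(\theta)=\frac{2\mu-1}{\mu}\,
   \frac{u'(\theta)}{u'(\theta)-2(1-\mu)\lambda u(\theta)},
 \qquad t^*(\theta)=V(\theta,\pi^*(\theta)).
\]
On this region $\pi_G^*$ is strictly increasing and $(2\mu-1)/\mu<\pi_G^*<1$.
\item For $\lo\leq\theta\leq\hi$,
\[
 \pi_G^*(\theta)=1,\qquad
 t^*(\theta)=(1-\mu)u(\lo)+\int_{\lo}^{\theta}2\mu(1-\mu)\lambda u(x)\,\mathrm{d}x.
\]
\item For $\theta>\hi$, $\pi_G^*(\theta)=1$ and $t^*(\theta)=(1-\mu)u(\theta)$.
\end{enumerate}
Any optimal simple menu coincides with $(\pi^*,t^*)$ almost everywhere.
\end{theorem}

We show that this menu earns $R^*$. The upper cutoff is the last type with
$S\geq0$, and the lower cutoff is its reference type. If $b\leq\hi$, then
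$a(b)\leq\lo$. The reference type earns no rent and there is no slack on the way up
to $b$, so $C(b)=S(b)$. If $b>\hi$, then $a(b)\geq\lo$. Type $b$ earns no rent and
there is no distortion on the way up to $b$, so $C(b)=0$.

\section{Conclusions}
\label{sec:conclusion}

Once each type is measured against his own reference type, the expert's problem
can be solved one type at a time. The cutoffs, the revenue bound, and uniqueness
all follow from the comparison of $C$ with $S_+$.

The pairing also explains the multiplier that \citet{hoxha} places on the local
incentive constraint at $\theta$. That multiplier, defined there in three pieces,
equals the mass of types $b\leq\hi$ whose interval $[a(b),b]$ contains $\theta$. The
present proof never needs to construct it.

\begin{thebibliography}{99}

\bibitem[Amador and Bagwell(2013)]{amador}
Amador, M. and K. Bagwell (2013): ``The Theory of Optimal Delegation with an
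Application to Tariff Caps,'' \textit{Econometrica}, 81, 1541--1599.

\bibitem[Araujo et~al.(2026)]{araujo}
Araujo, A., C. Parra, and S. Vieira (2026): ``Monotone Allocations without
Single-Crossing: When to Bunch and When to Jump,'' arXiv:2608.19474.

\bibitem[Bergemann et~al.(2018)]{bergemann}
Bergemann, D., A. Bonatti, and A. Smolin (2018): ``The Design and Price of
Information,'' \textit{American Economic Review}, 108, 1--48.

\bibitem[Cai et~al.(2016)]{cai}
Cai, Y., N. R. Devanur, and S. M. Weinberg (2016): ``A Duality Based Unified
Approach to Bayesian Mechanism Design,'' in \textit{Proceedings of the 48th ACM
Symposium on Theory of Computing}.

\bibitem[Daskalakis et~al.(2017)]{daskalakis}
Daskalakis, C., A. Deckelbaum, and C. Tzamos (2017): ``Strong Duality for a
Multiple-Good Monopolist,'' \textit{Econometrica}, 85, 735--767.

\bibitem[Hoxha(2026)]{hoxha}
Hoxha, K. (2026): ``Pricing Expertise with Information Spillovers,''
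arXiv:2405.11142, version of November 16, 2026; first posted May 2024.

\bibitem[Jullien(2000)]{jullien}
Jullien, B. (2000): ``Participation Constraints in Adverse Selection Models,''
\textit{Journal of Economic Theory}, 93, 1--47.

\bibitem[Milgrom and Segal(2002)]{milgrom}
Milgrom, P. and I. Segal (2002): ``Envelope Theorems for Arbitrary Choice Sets,''
\textit{Econometrica}, 70, 583--601.

\bibitem[Myerson(1981)]{myerson}
Myerson, R. B. (1981): ``Optimal Auction Design,'' \textit{Mathematics of
Operations Research}, 6, 58--73.

\bibitem[N\"oldeke and Samuelson(2007)]{noldeke}
N\"oldeke, G. and L. Samuelson (2007): ``Optimal Bunching without Optimal
Control,'' \textit{Journal of Economic Theory}, 134, 405--420.

\bibitem[Tan(2026)]{tan}
Tan, T. Y. (2026): ``Screening with Product Mismatch,'' arXiv:2607.21765.

\end{thebibliography}

\clearpage
\appendix
\begin{center}\Large\bfseries Appendix\end{center}

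\section{Proofs for the Model}
\label{app:model}

\subsection{Proof of Lemma~\ref{lem:value}}

\begin{proof}
Two binary variables with equal marginals have a symmetric joint law. The
transition matrix between two projects at distance $\Delta$, in either direction,
is therefore $\rho I+(1-\rho)M$, where both rows of $M$ are $(\mu,1-\mu)$ and
$\rho=\rho(\Delta)\leq1$ is the correlation. As $M^2=M$, the Markov property gives
$\rho(\Delta+\Delta')=\rho(\Delta)\rho(\Delta')$. As $\rho(0+)=1$, we get
$\rho(\Delta)=\rho(\Delta/n)^n>0$ by taking $n$ large. So $-\log\rho$ is additive
and nonnegative, hence equal to $\lambda\Delta$ for some $\lambda\geq0$.

We may thus regard $\omega_\theta$ as a copy of $\omega_r$ with probability
$\rho=e^{-\lambda|\theta-r|}$, and as an independent draw from the prior otherwise.
The product $\pi(r)$ recommends rejection with probability $p=1-\mu+d-2\beta$.
Relative to always undertaking, obedience changes accuracy by $v$ in the first
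event and by $-(2\mu-1)p$ in the second. Its overall gain is
\[
 w=\rho v-(1-\rho)(2\mu-1)p=v-(1-\rho)\sigma,
\]
because $\sigma=v+(2\mu-1)p$. This expression also shows that $0\leq\sigma\leq\mu$.
The other three pure strategies are always undertaking, always rejecting, and always
disobeying. They gain $0$, $1-2\mu$, and $1-2\mu-w$. Since $w\geq1-2\mu$, the best
of the four gains is $w_+$.
\end{proof}

\section{Proofs for the Optimal Menu}
\label{app:menu}

We first record some signs and one derivative. By Assumption~\ref{asm:payoff}, $k$
is nonincreasing, so
$k\geq k(1)\geq(2\mu-1)\lambda u(1)\geq(2\mu-1)\lambda u$. Also
$g=(1-\mu)\bigl(k-2(2\mu-1)\lambda u\bigr)$. Hence
\begin{equation}
 k>0,\qquad u'\geq\lambda u,\qquad g\text{ is strictly decreasing},\qquad g(0)>0.
 \label{eq:signs}
\end{equation}
For $\theta\geq r$, put $\rho=e^{-\lambda(\theta-r)}$. The derivative of
$W(\cdot,r)$ on $[r,1]$ is
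\begin{equation}
\begin{aligned}
 \partial_\theta W(\theta,r)
 &=u'(\theta)v(r)-\sigma(r)\bigl[(1-\rho)u'(\theta)+\rho\lambda u(\theta)\bigr]\\
 &\leq u'(\theta)v(r)-\sigma(r)\lambda u(\theta)\\
 &=g(\theta)-k(\theta)d(r)+2(2\mu-1)\lambda u(\theta)\beta(r),
\end{aligned}
\label{eq:slope}
\end{equation}
where the inequality uses $\sigma\geq0$ and $u'\geq\lambda u$. It is an equality at
$\theta=r$.

\subsection{Proof of Lemma~\ref{lem:reference}}

\begin{proof}
The definition of $\varphi_b$ gives
\begin{equation}
 (1-F(\theta))\,\varphi_b(\theta)
 =(F(b)-F(\theta))\,\varphi(\theta)+(1-F(b))\,u(\theta).\label{eq:mix}
\end{equation}
Suppose $\varphi_b(y)\leq0$. Then $\varphi(y)\leq\varphi_b(y)\leq0$, since $k>0$. On
$[0,y]$, both $F(b)-F$ and $-\varphi$ are nonnegative and strictly decreasing, so
the right side of \eqref{eq:mix} is strictly increasing there. Thus $\varphi_b<0$
on $[0,y)$, which means $y\leq a(b)$. This proves that $\varphi_b>0$ on $(a(b),b]$.
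By definition $\varphi_b<0$ on $[0,a(b))$, so continuity gives $\varphi_b(a(b))=0$
if $a(b)>0$. The characterization of $a(b)$ follows, as does $a(b)<b$ for $b>0$.

If $b<b'$, then $\varphi_{b'}\leq\varphi_b<0$ on $[0,a(b))$, so $a(b')\geq a(b)$. If
$b_n\to b$, every limit point $x$ of $a(b_n)$ lies in $[0,b]$ and satisfies
$\varphi_b(x)\geq0$ and $x\varphi_b(x)=0$. Hence $x=a(b)$, and $a$ is continuous.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:revenue}}

\begin{proof}
The functions $W(\cdot,r)$ share a Lipschitz constant, because $u$ is continuously
differentiable and $v,\sigma\in[0,1]$. By \eqref{eq:IC},
$U=\max_r\{W(\cdot,r)_+-t(r)\}$, so $U$ is Lipschitz. In particular,
$d=1-\mu-(t+U)/u$ is measurable. Also by \eqref{eq:IC},
\[
 U(\theta)-U(r)\geq W(\theta,r)-W(r,r).
\]
At an interior $r$ where $U$ is differentiable, divide by $\theta-r>0$ and let
$\theta\downarrow r$. The equality case of \eqref{eq:slope} gives \eqref{eq:slack}.
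Integrating $U'+kd=g+\varepsilon$ over $[a(b),b]$ gives \eqref{eq:charge}.

Now fix $x$ and count the types whose interval contains it. By
Lemma~\ref{lem:reference}, $x\in[a(b),b]$ if and only if $b\geq x$ and
$\varphi_b(x)\geq0$, that is,
\[
 0\leq F(b)-F(x)\leq u(x)f(x)/k(x).
\]
The $F$-measure of this set of types $b$ is
\[
 \min\Bigl\{\frac{u(x)f(x)}{k(x)},\,1-F(x)\Bigr\}
 =\bigl(u(x)-\varphi(x)_+\bigr)\frac{f(x)}{k(x)}.
\]
Fubini's theorem therefore gives
\[
 \int_0^1\int_{a(b)}^b k(x)\,d(x)\,\mathrm{d}x\,dF(b)
 =\int_0^1\bigl[(u-\varphi_+)d\bigr]\,dF.
\]
Since $t=(1-\mu)u-ud-U$, this is \eqref{eq:revenue}.

Finally, \eqref{eq:IR} gives $C\geq0$ from the definition of $C$, and $C\geq S$ from
\eqref{eq:charge}. The bound and its equality case follow from \eqref{eq:revenue},
because $C$ and $S$ are continuous.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We locate the cutoffs, check that the stated menu is feasible, and then apply the
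equality case of Proposition~\ref{prop:revenue} in both directions. Starred
functions refer to the stated menu.

\subsubsection{The Candidate Menu}

The average of $g$ over $[a(b),b]$ is
\[
 m(b):=\int_0^1g\bigl((1-y)a(b)+yb\bigr)\,\mathrm{d}y,
 \qquad\text{so that}\qquad S(b)=(b-a(b))\,m(b).
\]
By \eqref{eq:signs} and Lemma~\ref{lem:reference}, $m$ is continuous and strictly
decreasing, with $m(0)=g(0)>0$. Condition \eqref{eq:cut-a} says that $\lo=a(\hi)$.
Given this, \eqref{eq:cut-b} says that $m(\hi)\geq0$, with equality if $\hi<1$.
Exactly one $\hi\in(0,1]$ qualifies: the zero of $m$ if there is one, and $1$
otherwise. As $a(\hi)<\hi$, the cutoffs exist and are unique.

Note that $S\geq0$ on $[0,\hi]$, and that $g>0$ on $[0,\lo]$ because
$g(\lo)>m(\hi)\geq0$. If $\hi<1$, then $S(\hi)=0$ and $g(\hi)<m(\hi)=0$, and both $S$
and $g$ are negative on $(\hi,1]$.

Below $\lo$, the formula in part (i) can be written as
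\[
 \pi_G^*=\frac{2\mu-1}{\mu}\Bigl(1+2(1-\mu)\lambda\frac uk\Bigr)=1-\frac{g}{\mu k}.
\]
The first expression is strictly increasing and exceeds $(2\mu-1)/\mu$, and the
second is less than one. This proves the claims in part (i). It also shows that
$d^*$ is nonincreasing on $[0,1]$ and that $v^*=\mu\pi_G^*+1-2\mu>0$, so the menu is
simple. Its distortion, rent, and slack (the last a.e.) are
\begin{equation}
\begin{array}{c|ccc}
 & \ \theta<\lo\ & \ \lo\leq\theta\leq\hi\ & \ \theta>\hi\ \\ \hline
 d^* & g/k & 0 & 0\\
 U^* & 0 & \int_{\lo}^{\theta}g & 0\\
 \varepsilon^* & 0 & 0 & -g
\end{array}
\label{eq:table}
\end{equation}
Here $U^*(\hi)=S(\hi)$ is nonnegative, and it is zero if $\hi<1$. So $U^*$ is
Lipschitz. It is also nonnegative, being concave between the cutoffs, which gives
\eqref{eq:IR}. Lastly, $\varepsilon^*\geq0$, and the fee $t^*$ is positive
everywhere and is continuous and increasing on $[\lo,1]$.

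\subsubsection{Global Incentive Compatibility}

Let $r<\theta$. For almost every $x\in(r,\theta)$, we use \eqref{eq:slope} with
$\beta^*=0$, then monotonicity of $d^*$, and then $\varepsilon^*\geq0$:
\[
 \partial_xW^*(x,r)\leq g(x)-k(x)d^*(r)\leq g(x)-k(x)d^*(x)\leq (U^*)'(x).
\]
Integrating from $r$ to $\theta$ gives $W^*(\theta,r)-t^*(r)\leq U^*(\theta)$. Since
also $-t^*(r)\leq0\leq U^*(\theta)$, \eqref{eq:IC} holds for this report.

Let $r>\theta$. By Lemma~\ref{lem:value}, the report yields at most
$u(\theta)v^*(r)-t^*(r)$. If $\theta\geq\lo$, this is at most $U^*(\theta)$, because
$v^*(r)=v^*(\theta)$ and $t^*(r)\geq t^*(\theta)$. If $\theta<\lo$, it is at most
zero, because $t^*(r)\geq u(\min\{r,\lo\})\,v^*(r)$. The menu is therefore feasible.

\subsubsection{Completion of the Proof}

\paragraph{Optimality.}
If $b\leq\hi$, then $a(b)\leq\lo$, so \eqref{eq:charge} and \eqref{eq:table} give
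$C^*(b)=S(b)$. If $b>\hi$, then $a(b)\geq\lo$, so the definition of the charge and
\eqref{eq:table} give $C^*(b)=0$. Thus $C^*=S_+$. Moreover, $d^*>0$ only below
$\lo$, where $\varphi\leq\varphi_{\hi}<0$, so $\varphi_+d^*=0$. By
Proposition~\ref{prop:revenue}, the menu earns $R^*$ and is optimal.

\paragraph{Uniqueness.}
Take any optimal menu. It earns $R^*$, so $C=S_+$ everywhere and $\varphi_+d=0$ a.e.
By Lemma~\ref{lem:reference}, each $x\in(0,1)$ lies in $[a(b),b]$ for all rational
$b$ slightly above $x$. Hence a function that vanishes a.e.\ on $[a(b),b]$ for each
$b$ in an open interval vanishes a.e.\ on that interval.

For $b\leq\hi$ we have $C(b)=S(b)$, so \eqref{eq:charge} forces $U(a(b))=0$ and
$\varepsilon=0$ a.e.\ on $[a(b),b]$. Thus $\varepsilon=0$ a.e.\ on $[0,\hi]$, and
$U=0$ on $a([0,\hi])=[0,\lo]$. Almost everywhere below $\lo$, the definition of
$\varepsilon$ now gives $d=g/k$, and \eqref{eq:slack} gives $\beta=0$.

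Above $\lo$ we claim that $d=0$ a.e., and hence $\beta=0$ a.e. If $\hi=1$, this
holds because $\varphi>0$ above $a(1)=\lo$. If $\hi<1$, then $C(b)=0$ for every
$b\geq\hi$, so $d=0$ a.e.\ on each such $[a(b),b]$. The choice $b=\hi$ covers
$[\lo,\hi]$, and the others cover $(\hi,1)$.

Thus $(d,\beta)=(d^*,0)$ a.e., which means $\pi=\pi^*$ a.e. The equality $C=C^*$
then gives $U=U^*$, and so $t=uv-U=t^*$ a.e.\qed

\end{document}
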